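\documentclass[11pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\inc}{\int_{\C}}
\newcommand{\re}{{\text{Re}}\,}

\begin{document}

\title{Fock-Sobolev spaces and a Gaussian maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H20}
\keywords{Fock space, Fock-Sobolev space, maximal function, Carleson measure}

\begin{abstract}
We give a short proof of the theorem of Cho and Zhu that, for $f$ entire, $f^{(m)}$ lies in the
Fock space $F^p$ exactly when $z^mf$ does. Each implication comes from a pointwise inequality in
which $p$ does not appear, so all $0<p\le\infty$ and all $m$ are treated at once. The only tools
are the sub-mean value property, Cauchy's estimate, and Taylor's formula.
\end{abstract}

\maketitle

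\section{Introduction}

Write $dA$ for Lebesgue measure on the plane $\C$. Given $0<p\le\infty$ and a measurable
function $f$, put
$$\|f\|_p=\left\|f(z)e^{-\frac12|z|^2}\right\|_{L^p(\C,dA)}.$$
The entire functions with $\|f\|_p<\infty$ form the Fock space $F^p$; see \cite{JPR,Zhu} for
background. We omit the customary normalizing factor, which affects nothing below. For an
integer $m\ge1$, the Fock-Sobolev space of order $m$ is
$$F^{p,m}=\{f\text{ entire}:f^{(m)}\in F^p\}.$$

Differentiation and multiplication by $z$ are adjoint to each other on $F^2$. The main theorem
of Cho and Zhu \cite{CZ} says that their $m$-th powers have the same domain on every $F^p$.
Our aim is to prove it simply.

\begin{thma}
Let $0<p\le\infty$ and let $m\ge1$ be an integer. For every entire function $f$,
$$f^{(m)}\in F^p\quad\Longleftrightarrow\quad z^mf\in F^p.$$
\end{thma}

The proof in \cite{CZ} starts from the reproducing formula. It needs the boundedness of the Fock
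projection and an integral estimate for the truncated exponential kernel, which is obtained from
power series and Stirling's formula. In the harder implication the cases $p=\infty$, $p=1$, and
$p<1$ are argued separately, and complex interpolation supplies the rest. The extensions to
fractional orders by Cho, Choe, and Koo \cite{CCK} and to $A_\infty$-type weights by Cascante,
F\`abrega, and Pel\'aez \cite{CFP} also rest on integral representations and kernel bounds.
Closely related Littlewood-Paley formulas appear in \cite{Co,CP,Hu}. Bao, Ma, and Zhu \cite{BMZ}
recently gave a simpler approach to such formulas. They have direct first-order arguments for
$p=1$ and $p=\infty$, but for general $p$ they take Theorem A as their starting point.

We use no kernels, projections, or interpolation to prove Theorem A. For $p=\infty$ one can get
one implication from Cauchy's estimate on a circle of radius $1/|z|$, as in
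\cite[Proposition 2.2]{CCK}, and the other by integrating along a ray, as in
\cite[Theorem 7]{BMZ}. Our observation is that both arguments still work when the number
$\|g\|_\infty$ is replaced by the function
$$Mg(z)=\sup_{w\in\C}|g(w)|e^{-\frac12|w|^2-\frac14|w-z|^2},$$
and that $Mg\in L^p(\C,dA)$ whenever $g\in F^p$. This function is a Gaussian analogue of Peetre's
maximal function \cite{Pe}. The general idea of using a maximal function where Minkowski's
inequality fails goes back to Hardy and Littlewood.

The proof of Theorem A occupies Sections 2 and 3 and quotes no result about Fock spaces. The same
maximal function also gives the description of Carleson measures from \cite{CZ}. Here $B(z,r)$
is the open disk with center $z$ and radius $r$.

\begin{thmb}
Let $0<p<\infty$ and $r>0$, let $m\ge1$ be an integer, and let $\mu$ be a positive Borel
measure on $\C$. An inequality
\begin{equation}
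\inc\left|f(w)e^{-\frac12|w|^2}\right|^p\,d\mu(w)\le C\|z^mf\|_p^p,\qquad f\in F^{p,m},
\label{carleson}
\end{equation}
holds for some $C$ if and only if
\begin{equation}
\sup_{z\in\C}\frac{\mu(B(z,r))}{(1+|z|)^{mp}}<\infty.
\label{disks}
\end{equation}
\end{thmb}

We prove this in Section 4. Section 5 is a supplement, in which the results of \cite{CZ} on
projections, duality, and interpolation are reduced to the classical case $m=0$. Throughout,
$m\ge1$ is a fixed integer, $C$ denotes constants independent of the functions and points
involved, and
$$Tf(z)=\sum_{k=0}^{m-1}\frac{f^{(k)}(0)}{k!}\,z^k.$$

\section{A Preliminary Estimate}

This section contains the only estimate needed for Theorem A that involves $p$. Set
$$\varphi_z(w)=\tfrac12|w|^2+\tfrac14|w-z|^2,$$
so that, by the definition of $Mg$,
\begin{equation}
|g(w)|\le Mg(z)\,e^{\varphi_z(w)},\qquad z,w\in\C.
\label{def}
\end{equation}
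As a supremum of continuous functions, $Mg:\C\to[0,\infty]$ is lower semicontinuous and hence
measurable.

\begin{lem}
If $0<p\le\infty$ and $g$ is entire, then $\|Mg\|_{L^p(\C,dA)}\le3^{1/p}\|g\|_p$.
\label{max}
\end{lem}

\begin{proof}
For $p=\infty$ this is immediate. For $p<\infty$ we repeat the usual proof of the pointwise
bound in Fock spaces (see \cite{Zhu}) with the weight $\varphi_z$. Fix $z$ and $w$, and let
$c=(3w-z)/2$. Expanding the squares gives
$$\varphi_z(w+u)=\varphi_z(w)+\re(\overline cu)+\tfrac34|u|^2.$$
The function $h(u)=g(w+u)e^{-\varphi_z(w)-\overline cu}$ is entire, so $|h|^p$ is subharmonic.
Thus $|h(0)|^p$ is at most the mean of $|h|^p$ against the radial probability measure
$\frac{3p}{4\pi}e^{-3p|u|^2/4}\,dA(u)$. With $\zeta=w+u$, this reads
$$|g(w)|^pe^{-p\varphi_z(w)}\le\frac{3p}{4\pi}\inc|g(\zeta)|^pe^{-p\varphi_z(\zeta)}\,dA(\zeta).$$
The right side does not depend on $w$. Therefore
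\begin{equation}
Mg(z)^p\le\frac{3p}{4\pi}\inc\left|g(\zeta)e^{-\frac12|\zeta|^2}\right|^p
e^{-\frac p4|\zeta-z|^2}\,dA(\zeta).
\label{conv}
\end{equation}
Now integrate in $z$, using Tonelli's theorem and $\inc e^{-p|z|^2/4}\,dA(z)=4\pi/p$.
\end{proof}

\section{The Characterization of $F^{p,m}$}

We now prove one pointwise inequality for each implication in Theorem A.

\begin{lem}
If $f$ is entire and $g(w)=w^mf(w)$, then
$$|f^{(m)}(z)|e^{-\frac12|z|^2}\le C_m\,Mg(z),\qquad z\in\C,$$
where $C_m$ depends only on $m$.
\label{cauchy}
\end{lem}

\begin{proof}
Take $\rho=1/|z|$ if $|z|\ge2$, and $\rho=3$ if $|z|<2$. In both cases, every $w$ on the circle
$|w-z|=\rho$ satisfies
$$\rho|w|\ge\rho\,\bigl||z|-\rho\bigr|\ge\tfrac34,\qquad
\varphi_z(w)\le\tfrac12|z|^2+\rho|z|+\tfrac34\rho^2\le\tfrac12|z|^2+13.$$
By Cauchy's estimate and (\ref{def}),
\[
|f^{(m)}(z)|\le m!\max_{|w-z|=\rho}\frac{|g(w)|}{(\rho|w|)^m}
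\le m!\left(\tfrac43\right)^me^{13}\,Mg(z)\,e^{\frac12|z|^2}.\qedhere
\]
\end{proof}

\begin{lem}
If $f$ is entire and $g=f^{(m)}$, then
$$|z^m(f(z)-Tf(z))|e^{-\frac12|z|^2}\le4^m\,Mg(z),\qquad z\in\C.$$
\label{taylor}
\end{lem}

\begin{proof}
We may assume $z\ne0$. Taylor's formula with integral remainder is
$$f(z)-Tf(z)=\frac{z^m}{(m-1)!}\int_0^1t^{m-1}g((1-t)z)\,dt.$$
For $0\le t\le1$ we have
$$\varphi_z((1-t)z)=\left(\tfrac12-t+\tfrac34t^2\right)|z|^2\le\tfrac12|z|^2-\tfrac t4|z|^2.$$
Hence, by (\ref{def}),
\[
|z^m(f(z)-Tf(z))|e^{-\frac12|z|^2}
\le\frac{Mg(z)\,|z|^{2m}}{(m-1)!}\int_0^\infty t^{m-1}e^{-\frac t4|z|^2}\,dt=4^m\,Mg(z).\qedhere
\]
\end{proof}

Taking $L^p$ norms gives Theorem A with explicit constants.

\begin{thm}
For $0<p\le\infty$ and every entire function $f$,
$$\|f^{(m)}\|_p\le3^{1/p}C_m\|z^mf\|_p,\qquad
\|z^m(f-Tf)\|_p\le3^{1/p}4^m\|f^{(m)}\|_p.$$
In particular, $f^{(m)}\in F^p$ if and only if $z^mf\in F^p$.
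\label{main}
\end{thm}

\begin{proof}
Apply Lemma~\ref{max} to the right sides in Lemmas \ref{cauchy} and \ref{taylor}. The last
assertion follows because the polynomial $z^mTf$ lies in the vector space $F^p$.
\end{proof}

The proof of Theorem A is now complete. We add two remarks.

First, the equivalence of norms needs no appeal to the open mapping theorem. By (\ref{def}) and
(\ref{conv}) at $z=0$ (or trivially, if $p=\infty$), every entire $g$ satisfies
\begin{equation}
\max_{|w|=1}|g(w)|\le e^{3/4}Mg(0)\le C\|g\|_p.
\label{circle}
\end{equation}
So all Taylor coefficients of $g$ at the origin are bounded by $C\|g\|_p$. Taking $g=z^mf$ and
using Theorem~\ref{main}, we see that $\|z^mf\|_p$ is comparable to
$\sum_{k<m}|f^{(k)}(0)|+\|f^{(m)}\|_p$.

Second, the argument works in $\C^n$, the setting of the journal version of \cite{CZ}. The
constant in Lemma~\ref{max} becomes $3^{n/p}$. In Lemma~\ref{cauchy}, use Cauchy's estimate on
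the torus $|w_j-z_j|=\rho/\sqrt n$, which lies on the sphere $|w-z|=\rho$, together with
$|w|^m\le n^{m/2}\sum_j|w_j|^m$. In Lemma~\ref{taylor}, use Taylor's formula on the same segment.
With $Tf$ the Taylor polynomial of degree less than $m$, the results are
\begin{align*}
|\partial^\alpha f(z)|e^{-\frac12|z|^2}&\le C\sum_{j=1}^nM(z_j^mf)(z),\qquad|\alpha|=m,\\
|z|^m|f(z)-Tf(z)|e^{-\frac12|z|^2}&\le4^m\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,
M(\partial^\alpha f)(z).
\end{align*}
Thus all $\partial^\alpha f$ with $|\alpha|=m$ are in $F^p$ exactly when all $z^\alpha f$ with
$|\alpha|=m$ are.

\section{Carleson Measures}

We turn to Theorem B. For necessity we test on the normalized kernels of $F^2$, as is standard
when $m=0$; see \cite{IZ,Zhu}. For sufficiency, Lemma~\ref{max} replaces the lattice
decomposition used in \cite{CZ}.

\begin{proof}[Proof of Theorem B]
Assume (\ref{carleson}). Fix $z$ and take $f(w)=e^{\overline zw-|z|^2/2}$, which belongs to
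$F^{p,m}$ and satisfies $|f(w)|e^{-|w|^2/2}=e^{-|w-z|^2/2}$. Since $|w|\le(1+|z|)(1+|w-z|)$,
$$e^{-\frac p2r^2}\mu(B(z,r))\le C\inc|w|^{mp}e^{-\frac p2|w-z|^2}\,dA(w)\le C(1+|z|)^{mp}.$$
This is (\ref{disks}).

Conversely, assume (\ref{disks}), so that $\mu$ is finite on bounded sets. Let $f\in F^{p,m}$
and $g(w)=w^mf(w)$. By the maximum principle and (\ref{circle}), $|f|\le C\|g\|_p$ on the unit
disk. It remains to estimate the integral over $E=\{w:|w|\ge1\}$. If $w\in E\cap B(z,r)$, then
$1+|z|\le(2+r)|w|$, and (\ref{def}) gives
$$|f(w)|e^{-\frac12|w|^2}\le\frac{e^{r^2/4}Mg(z)}{|w|^m}\le\frac{C\,Mg(z)}{(1+|z|)^m}.$$
By Tonelli's theorem,
\begin{align*}
\pi r^2\int_E\left|f(w)e^{-\frac12|w|^2}\right|^p\,d\mu(w)
&=\inc dA(z)\int_{E\cap B(z,r)}\left|f(w)e^{-\frac12|w|^2}\right|^p\,d\mu(w)\\
&\le C\inc\frac{\mu(B(z,r))}{(1+|z|)^{mp}}\,Mg(z)^p\,dA(z).
\end{align*}
The last integral is at most $C\|g\|_p^p$ by (\ref{disks}) and Lemma~\ref{max}.
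\end{proof}

\section{Projections, duality, and interpolation}

Finally, we explain why Theorem C of \cite{CZ} also needs no estimate for the truncated kernel.
For $k\ge0$, let $L^p_k$ be the space of measurable functions with $\|z^kf\|_p<\infty$, and put
$$\langle f,g\rangle_k=\inc f(z)\overline{g(z)}\,|z|^{2k}e^{-|z|^2}\,dA(z).$$
We give $F^{p,m}$ the norm of $L^p_m$ and write $F^{p,0}=F^p$.

\begin{thm}
The following hold.
\begin{enumerate}
\item[(a)] The integral operator giving the orthogonal projection of $L^2_m$ onto $F^{2,m}$
projects $L^p_m$ boundedly onto $F^{p,m}$ for $1\le p\le\infty$.
\item[(b)] Let $0<p<\infty$. Put $q=p/(p-1)$ for $p>1$ and $q=\infty$ for $p\le1$. Then
$(F^{p,m})^*=F^{q,m}$ under the pairing $\langle\cdot,\cdot\rangle_m$.
\item[(c)] We have $[F^{p_0,m},F^{p_1,m}]_\theta=F^{p,m}$ whenever $1\le p_0<p_1\le\infty$,
$0<\theta<1$, and $1/p=(1-\theta)/p_0+\theta/p_1$.
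\end{enumerate}
\end{thm}

The same three statements with $0$ in place of $m$ are classical; see \cite{JPR} and
\cite[Chapter 2]{Zhu}. In this section we take them as known, and write $P$ for the
corresponding projection.

\begin{proof}
Multiplication by $z^m$ is an isometry of $L^p_m$ onto $L^p_0$ that turns
$\langle\cdot,\cdot\rangle_m$ into $\langle\cdot,\cdot\rangle_0$. By Theorem A it maps $F^{p,m}$
onto $X^p=\{g\in F^p:Tg=0\}$, so we may work with $X^p$. By (\ref{circle}), $S=I-T$ is a bounded
projection of $F^p$ onto $X^p$ for every $p$. Polar coordinates give
$\langle g,z^k\rangle_0=\pi g^{(k)}(0)$ for $g\in F^p$, so $X^p$ is orthogonal to the range
of $T$.

It follows that $SP$ is the orthogonal projection of $L^2_0$ onto $X^2$, and that it projects
$L^p_0$ boundedly onto $X^p$ for $1\le p\le\infty$. This proves (a).

Each element of $X^q\subset F^q$ defines a bounded functional on $X^p$. Conversely, if
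$\Lambda\in(X^p)^*$, then $\Lambda\circ S=\langle\cdot,h\rangle_0$ for some $h\in F^q$ with
$\|h\|_q\le C\|\Lambda\|$. Hence $Sh\in X^q$ represents $\Lambda$. Testing on $z^k$, $k\ge m$,
shows that the representative is unique. This proves (b).

For (c), interpolating the inclusions $X^{p_j}\to F^{p_j}$ gives
$[X^{p_0},X^{p_1}]_\theta\subset F^p\cap\ker T=X^p$. Interpolating $S:F^{p_j}\to X^{p_j}$ gives
the reverse inclusion, and both inclusions are continuous.
\end{proof}

\end{document}
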